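\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}[1]{\mathcal S^{#1}}
\newcommand{\dd}{\Psi_{f,\lambda}}
\newcommand{\R}{\mathbb R}
\newcommand{\Fo}{\mathcal F_\omega}
\newcommand{\rank}{\operatorname{rank}}

\title[Schur multipliers of divided differences]
{Schur multipliers of divided differences: beyond Arazy's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B10; Secondary 47A55, 47A60}
\keywords{Schur multiplier, Schatten ideal, divided difference, Haj\l asz space}

\begin{document}

\begin{abstract}
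We study the Schur multiplier $S_{\dd}:\Sp q\to\Sp p$ given by the divided
differences of a function $f$ along a real sequence $\lambda$.
For $1<q\le\infty$ and $0<p<q$, we prove that it is bounded exactly when
$|\dd(j,k)|\le a_j+a_k$ for some $a\in\ell^\nu$, where $1/\nu=1/p-1/q$.
No growth or summability assumption is made on $f$ or $\lambda$.
This criterion fails at $q=1$, where we find the optimal Lorentz substitute.
For all $0<p,q\le\infty$, every $\lambda$ and every doubling majorant
$\omega$, we also compute, up to constants, the largest norm attained under
the condition $|f'(x)|\le\omega(|x|)$. The case $\omega(x)=x^\alpha$
contains the recent theorem of Huang and Sukochev on Arazy's conjecture.
We show that the doubling condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notations}
Let $s(A)=(s_k(A))_{k\ge1}$ be the singular values of a compact operator $A$
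on $\ell^2$. The Schatten class $\Sp p$, $0<p\le\infty$, has the quasi-norm
$\|A\|_p=\|s(A)\|_p$, and its weak version has the quasi-norm
$\|A\|_{p,\infty}=\sup_kk^{1/p}s_k(A)$. For a scalar matrix $M=(m_{jk})$, put
\[
 S_M(A)=(m_{jk}a_{jk}),\qquad
 \|S_M\|_{q\to p}=\sup_{\|A\|_q\le1}\|S_M(A)\|_p .
\]
Here and in all proofs, $A$ runs over finitely supported matrices. The
supremum is finite precisely when $S_M$ extends to a bounded map
$\Sp q\to\Sp p$. We write $D_a$ for the diagonal matrix with entries $a_j$,
$e_{jk}$ for the matrix units, and $u\otimes v$ for the matrix $(u_jv_k)$.

Three exponents are attached to $p$ and $q$, the last two only when $p\le1$:
\[
 \frac1\nu=\max\Bigl\{0,\frac1p-\frac1q\Bigr\},\qquad
 \frac1\sigma=\frac1p-1,\qquad \frac1t=\frac1p-\frac12 .
\]
We call the pair $(p,q)$ \emph{critical} if $p,q\le1$ or $p=q=\infty$.
The constants in $\lesssim$ and $\approx$ depend only on the exponents and,
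when a doubling condition is assumed, on the doubling constant.

\subsection{Arazy's conjecture}
Let $\lambda=(\lambda_j)_{j\ge1}$ be a real sequence, and let
$f:\R\to\mathbb C$ be differentiable at each $\lambda_j$. Set
\[
 \Psi(j,k)=\dd(j,k)=
 \begin{cases}
 \dfrac{f(\lambda_j)-f(\lambda_k)}{\lambda_j-\lambda_k},&\lambda_j\ne\lambda_k,\\[1.5ex]
 f'(\lambda_j),&\lambda_j=\lambda_k.
 \end{cases}
\]
Arazy \cite{Arazy} worked under the assumptions
\begin{equation}\label{eq:arazy}
 f\in C^1([-1,1]),\quad |f'(x)|\le C|x|^\alpha,\quad
 \lambda\in\ell^r,\quad\|\lambda\|_\infty\le1,
\end{equation}
with $0<\alpha,r<\infty$. He showed that $S_\Psi:\Sp q\to\Sp p$ is bounded if
$1/p=1/q+\alpha/r$ and $1\le p\le2\le q$, and conjectured that $p$ and $q$
need not be separated by $2$. Potapov, Sukochev and Tomskova \cite{PST} proved
this for $1<q<\infty$. Huang and Sukochev \cite[Theorem~1.1]{HS} then showed
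that \eqref{eq:arazy} guarantees boundedness if and only if
\begin{equation}\label{eq:HS}
 \frac1p\le\frac\alpha r+\min\Bigl\{1,\frac1q\Bigr\}.
\end{equation}

\subsection{Main results}
Question~A of \cite{PST} asks for which $p,q,f$ and $\lambda$ the map
$S_{\dd}:\Sp q\to\Sp p$ is bounded. The results above concern the class
\eqref{eq:arazy} as a whole, and they give no necessary condition for a given
$f$ or a given $\lambda$. To state such a condition, define
\[
 g_n=g_n(f,\lambda)=\inf_{|E|<n}\ \sup_{j,k\notin E}|\dd(j,k)|,
 \qquad n\ge1,
\]
where $E$ runs over subsets of $\mathbb N$. Thus $g_n$ is the best Lipschitz
bound for $f$ along $\lambda$, derivatives included, after $n-1$ terms have
been deleted. Our first theorem answers Question~A for all noncritical pairs.

\begin{theorem}\label{thm:individual}
Let $0<p,q\le\infty$ and suppose that $(p,q)$ is not critical. For every real
sequence $\lambda$ and every $f$ differentiable at its points,
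\[
 \|S_{\dd}\|_{q\to p}\approx\|g(f,\lambda)\|_\nu .
\]
In particular, $S_{\dd}:\Sp q\to\Sp p$ is bounded if and only if there is a
nonnegative sequence $a\in\ell^\nu$ such that
\begin{equation}\label{eq:hajlasz}
 |\dd(j,k)|\le a_j+a_k,\qquad j,k\ge1 .
\end{equation}
\end{theorem}

Off the diagonal, \eqref{eq:hajlasz} is the inequality that defines the
Sobolev spaces of Haj\l asz \cite{Hajlasz}, here for the counting measure.
When $p\le2\le q$, this type of domination is known to describe \emph{all}
Schur multipliers from $\Sp q$ to $\Sp p$, by work of Pisier and Shlyakhtenko
\cite[\S4]{PiSh}, Xu \cite[\S7]{Xu} and Pisier \cite[\S5]{Pisier}.
When $p\ge q$, the theorem is a restatement of the Lipschitz estimate of
Potapov and Sukochev \cite{PS}. The new cases are $p<q<2$ and $2<p<q$. These
are the ranges of Arazy's conjecture, and in them the description of general
Schur multipliers is posed as a problem in \cite[\S5]{Pisier}.

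The second theorem covers all exponents. A \emph{majorant} is a continuous
nondecreasing function $\omega:[0,\infty)\to[0,\infty)$. It is
\emph{doubling} if $\omega(2x)\le C\omega(x)$ for all $x$. Put
\[
 \Fo=\{f\in C^1(\R):|f'(x)|\le\omega(|x|)\text{ for all }x\},\qquad
 \mathcal N_{p,q}(\omega,\lambda)=\sup_{f\in\Fo}\|S_{\dd}\|_{q\to p}.
\]
Let $\Lambda_k$ be the set of numbers that occur at least $k$ times in
$\lambda$.

\begin{theorem}\label{thm:majorant}
Let $0<p,q\le\infty$, let $\omega$ be a majorant, and let $\lambda$ be a real
sequence. If $(p,q)$ is critical, assume that $\omega$ is doubling. Then
$S_{\dd}:\Sp q\to\Sp p$ is bounded for every $f\in\Fo$ if and only if
$\mathcal N_{p,q}(\omega,\lambda)<\infty$, and this quantity is given as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(p,q)$ is not critical, then
$\mathcal N_{p,q}(\omega,\lambda)\approx\|(\omega(|\lambda_j|))_{j}\|_\nu$.
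\item If $p<1$ and $q\le1$, then
\[
 \mathcal N_{p,q}(\omega,\lambda)\approx\|(w_k)_{k\ge1}\|_\nu,\qquad
 w_k=\Bigl(\sum_{\xi\in\Lambda_k}\omega(|\xi|)^\sigma\Bigr)^{1/\sigma}.
\]
\item If $q\le p=1$ or $p=q=\infty$, then
\[
 \mathcal N_{p,q}(\omega,\lambda)\approx
 \sup_{F\subset\Lambda_1,\ 0<|F|<\infty}\ \log(1+|F|)\min_{\xi\in F}\omega(|\xi|).
\]
\end{enumerate}
\end{theorem}

Take $\omega(x)=x^\alpha$, and extend $f$ affinely outside $[-1,1]$. The
quantity in (i) is $\|\lambda\|_{\alpha\nu}^\alpha$. The one in (ii) is at
most $\|\lambda\|_{\alpha\sigma}^\alpha$, with equality for distinct
$\lambda_j$. The one in (iii) is finite for $\lambda\in\ell^r$. This recovers
\eqref{eq:HS}. For an example outside the power scale, let
$\omega(x)=(\log(e/x))^{-\beta}$ on $(0,1]$ and $\lambda_j=1/j$. Then every
$f\in\Fo$ gives a bounded multiplier on $\Sp1$ exactly when $\beta\ge1$.

\subsection{Sharpness of the assumptions}
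It is natural to expect that Theorem~\ref{thm:individual} extends to $q=1$,
$p<1$, and that Theorem~\ref{thm:majorant} holds for every majorant. Both
expectations are false. For a nonincreasing sequence $\gamma\ge0$, consider
the Lorentz quasi-norm
\[
 \|\gamma\|_{\sigma,t}=\Bigl(\sum_{n\ge0}(2^{n/\sigma}\gamma_{2^n})^t\Bigr)^{1/t}.
\]

\begin{theorem}\label{thm:endpoint}
Let $0<p<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $f$ and $\lambda$ as in Theorem~\ref{thm:individual},
\[
 \|g\|_\sigma\lesssim\|S_{\Psi}\|_{1\to p}\lesssim\|g\|_{\sigma,t},
 \qquad
 \|S_{\Psi}:\Sp1\to\Sp{p,\infty}\|\approx\sup_nn^{1/\sigma}g_n .
\]
\item Let $\gamma$ be any nonincreasing sequence tending to zero. There are
$f\in C^1(\R)$ and $\lambda$ with $g=\gamma$ and
$\|S_\Psi\|_{1\to p}=\|\gamma\|_\sigma$. There are also $f\in C^1(\R)$ and
$\lambda$ with $g\le\gamma$ and
$\|S_\Psi\|_{q\to p}\gtrsim\|\gamma\|_{\sigma,t}$ for every $0<q\le1$.
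\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:doubling}
Let $0<p<1$. There are a majorant $\omega$, a function $f\in\Fo$ and distinct
positive numbers $\lambda_j\to0$ such that
$\sum_j\omega(\lambda_j)^\sigma<\infty$, while $S_{\dd}:\Sp q\to\Sp p$ is
unbounded for every $q$.
\end{theorem}

The table summarizes the results. For a single function at a critical pair we
do not obtain a necessary and sufficient condition; see
Remark~\ref{rem:open}.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Exponents}&\textbf{A single $f$}&\textbf{All $f\in\Fo$}\\
\hline
noncritical&iff $g\in\ell^\nu$&Theorem~\ref{thm:majorant}(i)\\
$p<1$, $q\le1$&if $\|g\|_{\sigma,t}<\infty$ (optimal in $g$)&Theorem~\ref{thm:majorant}(ii)\\
$q\le p=1$ or $p=q=\infty$&not treated&Theorem~\ref{thm:majorant}(iii)\\
\hline
\end{tabular}
\end{center}

\section{The boundedness of $S_{\dd}:\Sp q\to\Sp p$ for noncritical pairs}

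We begin with some standard facts. For $p\le1$, the functional
$\|\cdot\|_p^p$ is subadditive. If $(P_n)$ and $(Q_n)$ are two families of
mutually orthogonal projections, then
\begin{equation}\label{eq:proj}
 \sum_n\|P_nAQ_n\|_1\le\|A\|_1,\qquad \sum_n\|P_nA\|_1^2\le\|A\|_1^2 .
\end{equation}
Both inequalities follow on writing $A=UV$ with
$\|U\|_2^2=\|V\|_2^2=\|A\|_1$. For a nonincreasing sequence $x\ge0$, put
$(\mathcal M_ux)_n=(\frac1n\sum_{k\le n}x_k^u)^{1/u}$. This sequence is again
nonincreasing. Hardy's inequality \cite{HLP} and monotonicity give
\begin{equation}\label{eq:hardy}
 \|\mathcal M_ux\|_v\lesssim\|x\|_v\quad(0<u<v\le\infty),\qquad
 \sum_{n\ge0}2^nx_{2^n}^p\le2\|x\|_p^p .
\end{equation}

The only deep results that we use are contained in the next lemma.

\begin{lemma}\label{lem:lip}
Let $J$ be a finite set, let $|\Psi|\le L$ on $J\times J$, and let $B$ be
supported in $J\times J$. Then
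\[
 \|S_\Psi(B)\|_u\lesssim L\|B\|_u\quad(1<u<\infty),\qquad
 \|S_\Psi(B)\|_{1,\infty}\lesssim L\|B\|_1 .
\]
\end{lemma}

\begin{proof}
By linear interpolation, $f$ agrees on $\{\lambda_j:j\in J\}$ with an
$L$-Lipschitz function on $\R$. For the divided differences of such a
function, set equal to zero where $\lambda_j=\lambda_k$, the two estimates are
\cite[Theorem~7]{PS} and \cite[Theorem~1.2]{CPSZ}. The remaining part of
$S_\Psi(B)$ is $\sum_\xi f'(\xi)E_\xi BE_\xi$, where $E_\xi$ is the coordinate
projection onto $\{j\in J:\lambda_j=\xi\}$. Its norm in $\Sp u$ is at most
$L\|B\|_u$ for every $u\ge1$.
\end{proof}

\begin{lemma}\label{lem:matching}
For all $0<p,q\le\infty$, we have $\|S_\Psi\|_{q\to p}\gtrsim\|g\|_\nu$. For
$p<1$, we also have
$\|S_\Psi:\Sp1\to\Sp{p,\infty}\|\gtrsim\sup_nn^{1/\sigma}g_n$.
\end{lemma}

\begin{proof}
If $g_1=\infty$, it suffices to test on matrix units. Otherwise choose pairs
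$(j_i,k_i)$ successively, each avoiding the at most $2i-2$ indices used
before, so that $|\Psi(j_i,k_i)|\ge g_{2i-1}/2$. For a finitely supported
$x\ge0$, the matrix $A=\sum_ix_ie_{j_ik_i}$ has singular values $x_i$, and
$S_\Psi(A)$ has singular values $x_i|\Psi(j_i,k_i)|$, up to order. Taking the
supremum over $\|x\|_q\le1$ gives
\[
 \|S_\Psi\|_{q\to p}\ge\tfrac12\|(g_{2i-1})_i\|_\nu\gtrsim\|g\|_\nu .
\]
The choice $x_1=\dots=x_n=1/n$ gives $s_n(S_\Psi(A))\ge g_{2n-1}/(2n)$, which
proves the second assertion.
\end{proof}

For the converse we sort the indices by the size of the divided differences,
as in the Lipschitz truncation of Sobolev functions.

\begin{lemma}\label{lem:decomp}
For every $A$ there are mutually orthogonal coordinate projections $P_n$,
$n\ge0$, and a finite decomposition $A=\sum_nB_n$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rank P_n<2^{n+1}$ and $\rank S_\Psi(B_n)<2^{n+2}$;
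\item $B_n$ is supported in a finite square $J_n\times J_n$ on which
$|\Psi|\le g_{2^n}$;
\item $\|B_n\|_u\le\|P_nA\|_u+\|AP_n\|_u$ for every $u\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be supported in $J\times J$, with $J$ finite. Since $J$ has finitely
many subsets, there is $E_n\subset J$ such that $|E_n|<2^n$ and
$|\Psi|\le g_{2^n}$ on $(J\setminus E_n)^2$. We have $E_0=\varnothing$, and we
take $E_n=J$ when $2^n>|J|$. Let $Q_n$ be the coordinate projection onto
$J_n=J\setminus(E_0\cup\dots\cup E_n)$. Put $P_n=Q_n-Q_{n+1}$ and
\[
 B_n=Q_nAQ_n-Q_{n+1}AQ_{n+1}=P_nAQ_n+Q_{n+1}AP_n .
\]
The first expression gives $A=\sum_nB_n$ and (b). The second gives (c). It
also shows that $B_n$, and hence $S_\Psi(B_n)$, is supported in the rows and
columns indexed by $E_{n+1}$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
The lower estimate is Lemma~\ref{lem:matching}. If $p\ge q$, then there is
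$u\in(1,\infty)$ with $q\le u\le p$, because $(p,q)$ is not critical.
Lemma~\ref{lem:lip} then gives $\|S_\Psi\|_{q\to p}\lesssim g_1=\|g\|_\infty$.

Let $p<q$, so that $q>1$, and fix $u$ with $\max\{1,p\}<u<q$. Put
$b=\mathcal M_us(A)$, $X=S_\Psi(A)$ and $X_n=S_\Psi(B_n)$. By
Lemmas~\ref{lem:lip} and~\ref{lem:decomp},
\[
 \|X_n\|_u\lesssim g_{2^n}\Bigl(\sum_{k\le2^{n+1}}s_k(A)^u\Bigr)^{1/u}
 \lesssim2^{n/u}g_{2^n}b_{2^n}=2^{-\theta n}y_n,
\]
where $\theta=1/p-1/u>0$ and $y_n=2^{n/p}g_{2^n}b_{2^n}$. The sum
$\sum_{m<n}X_m$ has rank less than $2^{n+2}$. Therefore
\[
 2^{n/p}s_{2^{n+3}}(X)
 \le2^{n/p}s_{2^{n+2}}\Bigl(\sum_{m\ge n}X_m\Bigr)
 \le2^{\theta n}\sum_{m\ge n}\|X_m\|_u
 \lesssim\sum_{m\ge n}2^{-\theta(m-n)}y_m .
\]
Also $s_1(X)\lesssim\sum_m2^{-\theta m}y_m$. Convolution with a geometrically
decaying sequence is bounded on $\ell^p$ for every $p>0$. Hence, by
\eqref{eq:hardy} and H\"older's inequality,
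\[
 \|X\|_p\lesssim\|y\|_p\lesssim\|gb\|_p\le\|g\|_\nu\|b\|_q
 \lesssim\|g\|_\nu\|A\|_q .
\]

It remains to see that $g\in\ell^\nu$ is equivalent to \eqref{eq:hajlasz}.
This is clear for $\nu=\infty$, so let $\nu<\infty$. If \eqref{eq:hajlasz}
holds, then $g$ is at most twice the decreasing rearrangement of $a$.
Conversely, let $g\in\ell^\nu$. Choose $c_n>g_{2^n}$ with
$\sum_n2^nc_n^\nu<\infty$, and sets $E_n$ such that $|E_n|<2^n$ and
$|\Psi(j,k)|\le c_n$ for $j,k\notin E_n$. Then
$a=\sup_nc_n\mathbf 1_{E_{n+1}}$ belongs to $\ell^\nu$. If $E_{n+1}$ is the
first of these sets to contain $j$ or $k$, then
$|\Psi(j,k)|\le c_n\le a_j+a_k$. If there is no such set, then $\Psi(j,k)=0$.
\end{proof}

\section{The boundedness of $S_{\dd}:\Sp q\to\Sp p$, $0<p,q\le1$}

In this section $0<p\le1$, and $\sigma=\infty$ when $p=1$. Put
$\kappa(N)=N^{1/\sigma}$ if $p<1$, and $\kappa(N)=\log(1+N)$ if $p=1$.
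Summing $k^{-p}$ over $k\le N$, we obtain
\begin{equation}\label{eq:rank}
 \|X\|_p\lesssim\kappa(N)\|X\|_{1,\infty}\le\kappa(N)\|X\|_1
 \qquad\text{whenever }\rank X\le N .
\end{equation}
The idea of combining \eqref{eq:rank} with the weak type estimate is taken
from \cite{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}\textup{(i)}]
The lower estimates are in Lemma~\ref{lem:matching}. By \eqref{eq:rank} and
Lemmas~\ref{lem:lip} and~\ref{lem:decomp},
\[
 \|S_\Psi(A)\|_p^p\lesssim
 \sum_n(2^{n/\sigma}g_{2^n})^p\bigl(\|P_nA\|_1+\|AP_n\|_1\bigr)^p
 \lesssim\|g\|_{\sigma,t}^p\|A\|_1^p .
\]
The last step uses $1/p=1/t+1/2$ and the second inequality in
\eqref{eq:proj}, for $A$ and $A^*$.

Next, let $|E|<n$, and let $Q$ be the coordinate projection onto the
complement of $E$. The matrix $S_\Psi(A)-S_\Psi(QAQ)$ has rank at most
$2n-2$. Applying Lemma~\ref{lem:lip} to $QAQ$ and taking the infimum over
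$E$, we get $s_{3n-2}(S_\Psi(A))\lesssim n^{-1}g_n\|A\|_1$. This is the
required estimate in $\Sp{p,\infty}$.
\end{proof}

We turn to majorants. For a family $a=(a_i)$ of nonnegative numbers, write
\[
 [a]_p=\|a\|_\sigma\quad(p<1),\qquad
 [a]_1=\sup_{0<|F|<\infty}\log(1+|F|)\min_{i\in F}a_i .
\]
A slowly varying majorant gives no decay between distant dyadic shells. The
following lemma takes the place of that decay.

\begin{lemma}\label{lem:stair}
Let $a_1\ge\dots\ge a_N\ge0$, and let $\pi:\{1,\dots,N\}\to\{1,\dots,N+1\}$ be
nondecreasing. Let $\mathcal T$ be the truncation of $N\times N$ matrices to
the entries $(j,k)$ with $k\ge\pi(j)$. Then
\[
 \|D_a\mathcal T(A)\|_p\lesssim[a]_p\|A\|_1 .
\]
\end{lemma}

\begin{proof}
We use the classical estimate $\|\mathcal T(B)\|_{1,\infty}\lesssim\|B\|_1$.
It also follows from Lemma~\ref{lem:lip}: the divided difference of
$\max\{x,0\}$ at the points $L^{1-2\pi(j)}$ and $-L^{-2k}$ tends to
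$\mathbf 1_{\{k\ge\pi(j)\}}$ as $L\to\infty$.

Set $a_j=0$ and $\pi(j)=N+1$ for $j>N$. Let $R_n$, $C_n$ and $C_n'$ be the
coordinate projections onto $[2^n,2^{n+1})$, $[\pi(2^n),\pi(2^{n+1}))$ and
$[\pi(2^{n+1}),N]$, respectively. Then
$R_n\mathcal T(A)=\mathcal T(R_nAC_n)+R_nAC_n'$. By \eqref{eq:rank},
\[
 \|D_a\mathcal T(A)\|_p^p\lesssim
 \sum_n\bigl(a_{2^n}\kappa(2^n)\|R_nAC_n\|_1\bigr)^p
 +\sum_na_{2^n}^p\|R_nA\|_p^p .
\]
The $C_n$ are mutually orthogonal, and
$\|(a_{2^n}\kappa(2^n))_n\|_\sigma\lesssim[a]_p$. So H\"older's inequality
and \eqref{eq:proj} bound the first sum by a multiple of $[a]_p^p\|A\|_1^p$.

Consider the second sum. If $p<1$, put $b=\mathcal M_ps(A)$. Then
$\|R_nA\|_p^p\le2^nb_{2^n}^p$, and by \eqref{eq:hardy} the sum is at most
\[
 2\|ab\|_p^p\le2\|a\|_\sigma^p\|b\|_1^p\lesssim\|a\|_\sigma^p\|A\|_1^p .
\]
If $p=1$, then $a_{2^n}\lesssim[a]_1/(n+1)$. This sequence is square
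summable, so the Cauchy--Schwarz inequality and \eqref{eq:proj} finish the
proof.
\end{proof}

\begin{proposition}\label{prop:q1}
Let $\omega$ be a doubling majorant, $f\in\Fo$ and $a_j=\omega(|\lambda_j|)$.
If $A$ is supported in $J\times J$ with $J$ finite, then
\[
 \|S_\Psi(A)\|_p\lesssim[(a_j)_{j\in J}]_p\,\|A\|_1 .
\]
\end{proposition}

\begin{proof}
Both sides are continuous in $(\lambda_j)_{j\in J}$. We may therefore assume
that $J=\{1,\dots,N\}$ and $|\lambda_1|\ge\dots\ge|\lambda_N|>0$. We may also
assume that $f(0)=0$. Then $h(x)=f(x)/x$ satisfies $|h(x)|\le\omega(|x|)$.

We use dyadic shells and sum along block diagonals, as in \cite[\S3]{HS}. For
$m\in\mathbb Z$, let $I_m=\{j\in J:2^{-m-1}<|\lambda_j|\le2^{-m}\}$, let
$P_m$ be the coordinate projection onto $I_m$, and put
$d_m=\omega(2^{-m})\kappa(|I_m|)$. The doubling condition gives
$\omega(2^{-m})\lesssim a_j$ for $j\in I_m$. Hence
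$\|d\|_\sigma\lesssim[a]_p$.

For $j\in I_m$ and $k\in I_n$, put $\Theta(j,k)=h(\lambda_j)$ if $n\ge m+2$,
and $\Theta(j,k)=0$ otherwise. Then
$S_\Theta(A)=D_{h(\lambda)}\mathcal T(A)$ with $\mathcal T$ as in
Lemma~\ref{lem:stair}, and $|h(\lambda_j)|\le a_j$. Thus $S_\Theta$ satisfies
the required estimate. By transposition, so does $S_{\Theta^{\mathsf T}}$.

It remains to treat the symmetric matrix $R=\Psi-\Theta-\Theta^{\mathsf T}$.
We claim that
\begin{equation}\label{eq:block}
 \|S_R(B)\|_p\lesssim2^{-l}d_m\|B\|_1,\qquad B=P_mBP_{m+l},\quad l\ge0 .
\end{equation}
The matrix $S_R(B)$ has rank at most $|I_m|$. If $l\le1$, then
$S_R(B)=S_\Psi(B)$ and $|\Psi|\le\omega(2^{-m})$ on $(I_m\cup I_{m+l})^2$. So
\eqref{eq:block} follows from Lemma~\ref{lem:lip} and \eqref{eq:rank}. Let
$l\ge2$, $j\in I_m$ and $k\in I_{m+l}$, and write $x=\lambda_j$,
$y=\lambda_k$. Then $|y/x|\le2^{1-l}\le1/2$ and
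\[
 R(j,k)=\frac{xh(x)-yh(y)}{x-y}-h(x)=\bigl(h(x)-h(y)\bigr)\sum_{i\ge1}x^{-i}y^i .
\]
Each of the symbols $h(x)x^{-i}y^i$ and $x^{-i}h(y)y^i$ acts by left and
right multiplication with diagonal matrices. Consequently
\[
 \|S_R(B)\|_1\le2\omega(2^{-m})\sum_{i\ge1}2^{(1-l)i}\|B\|_1
 \le2^{3-l}\omega(2^{-m})\|B\|_1,
\]
and \eqref{eq:rank} gives \eqref{eq:block}.

By \eqref{eq:block}, H\"older's inequality and \eqref{eq:proj},
\[
 \sum_{l\ge0}\sum_m\|S_R(P_mAP_{m+l})\|_p^p
 \lesssim\sum_{l\ge0}2^{-lp}\|d\|_\sigma^p\|A\|_1^p\lesssim[a]_p^p\|A\|_1^p .
\]
The blocks with $l<0$ are estimated by transposition.
\end{proof}

For $q<1$, repeated values of $\lambda$ contribute less than distinct ones.
Put $w_k=[(\omega(|\xi|))_{\xi\in\Lambda_k}]_p$. For $p<1$ this agrees with
Theorem~\ref{thm:majorant}(ii). For $p=1$, the number $w_1$ is the quantity in
Theorem~\ref{thm:majorant}(iii). The sequence $w$ is nonincreasing.

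\begin{corollary}\label{cor:upper}
Let $\omega$ be a doubling majorant, $f\in\Fo$ and $0<p,q\le1$. Then
$\|S_\Psi\|_{q\to p}\lesssim\|w\|_\nu$.
\end{corollary}

\begin{proof}
Let $A$ be supported in $J\times J$ and have rank at most $K$. With $E_\xi$
as in the proof of Lemma~\ref{lem:lip}, each of $E_\xi A$ and $AE_\xi$ has
rank at most $K$. Hence there are unitaries $U,V$ on $\ell^2(J)$, commuting
with every $E_\xi$, such that $UAV$ is supported in $J'\times J'$, where $J'$
contains at most $K$ indices for each value $\xi$. Since $\Psi(j,k)$ depends
only on $\lambda_j$ and $\lambda_k$, we have $S_\Psi(UAV)=US_\Psi(A)V$.
Proposition~\ref{prop:q1}, applied to $J'$, gives
$\|S_\Psi(A)\|_p\lesssim w_1\|A\|_1$ when $K=1$. For $p<1$ and any $K$, it
gives
\begin{equation}\label{eq:rankK}
 \|S_\Psi(A)\|_p\lesssim K^{1/\sigma}W_K\|A\|_1,\qquad W=\mathcal M_\sigma w .
\end{equation}

Now let $A$ be arbitrary. If $q\le p$, apply the rank-one estimate to each
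term of the Schmidt expansion of $A$. This yields
$\|S_\Psi(A)\|_p\lesssim w_1\|A\|_p\le\|w\|_\infty\|A\|_q$. If $p<q=1$, then
$\|w\|_\nu=\|(\omega(|\lambda_j|))_j\|_\sigma$, and
Proposition~\ref{prop:q1} applies directly.

Finally, let $p<q<1$, so that $\nu>\sigma$. Let $A_n$ be the sum of the
Schmidt terms with indices in $[2^n,2^{n+1})$. Then $\rank A_n\le2^n$ and
$\|A_n\|_1\le2^ns_{2^n}(A)$. By \eqref{eq:rankK} and \eqref{eq:hardy},
\[
 \|S_\Psi(A)\|_p^p\lesssim\sum_n2^n\bigl(W_{2^n}s_{2^n}(A)\bigr)^p
 \le2\|W\|_\nu^p\|A\|_q^p\lesssim\|w\|_\nu^p\|A\|_q^p .\qedhere
\]
\end{proof}

\section{Sharpness of the estimates in Theorem~\ref{thm:majorant}}

For part (iii) we need a Lipschitz function with multiplier norm of order
$\log N$ on \emph{every} set of $N$ points. Aleksandrov and Peller
\cite[\S11]{AP} proved the upper bound of this order and showed that it is
sharp when the set may be chosen.

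Let $X\subset\R$ be finite and nonempty. For a real $1$-Lipschitz function
$f$, let $\Psi^0_f(x,y)$ be its divided difference, set equal to zero for
$x=y$. For a probability measure $\mu$ on $X$, let $T_{f,\mu}$ be the integral
operator on $L^2(\mu)$ with kernel $\Psi_f^0$. It is a contraction, and it has
the same nonzero singular values as $S_{\Psi^0_f}(\sqrt\mu\otimes\sqrt\mu)$.
Put
\[
 \Phi(X)=\max_{f,\mu}\|T_{f,\mu}\|_1 .
\]
The maximum exists by compactness.

\begin{proposition}\label{prop:log}
There is an absolute constant $c>0$ such that $\Phi(X)\ge c\log|X|$ for every
finite nonempty $X\subset\R$.
\end{proposition}

We first find many large subsets of $X$ in lacunary position.

\begin{lemma}\label{lem:clusters}
For every integer $K_0\ge2$ there is $\delta\in(0,1)$ with the following
property. After a translation and possibly a reflection, every finite
$X\subset\R$ with $|X|\ge1/\delta$ contains sets $X_1,\dots,X_K$, with
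$K\ge K_0$, such that
\[
 X_i\subset(r_i,2r_i],\qquad 0<r_{i+1}\le r_i/4,\qquad
 |X_i|\ge\delta|X|/K^2 .
\]
\end{lemma}

\begin{proof}
Put $M=4K_0$, $\eta=24^{-M}/2$ and $\delta=\eta/32$. We construct sets
$X=Z_0\supset\dots\supset Z_{M+1}$ with $|Z_i|\ge24^{-i}|X|$. Given $Z_i$ with
$i\le M$, let $d_i$ be the least diameter of a subset containing at least
half of its points. Since $|Z_i|\ge3$, we have $d_i>0$. Cutting such a subset
into twelve pieces, we find $Z_{i+1}$ of diameter at most $d_i/12$ with
$|Z_{i+1}|\ge|Z_i|/24$.

Translate $X$ so that $0\in Z_{M+1}$. For $0\le i\le M$, put
$Y_i=\{x\in Z_i:|x|>d_i/3\}$. The minimality of $d_i$ gives
$|Y_i|\ge|Z_i|/2\ge\eta|X|$. The points of $Y_{i'}$ with $i'>i$ satisfy
$|x|\le d_i/12$. Hence a shell $\{2^m<|x|\le2^{m+1}\}$ meets at most one of
$Y_0,\dots,Y_M$.

Let $n_1\ge n_2\ge\cdots$ be the numbers of points of $X$ in the shells,
arranged in decreasing order. Any $M$ shells miss some $Y_i$, so
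$\sum_{k>M}n_k\ge\eta|X|$. Therefore $n_k\ge\eta|X|/k^2$ for some $k>M$. In
each of the $k$ most populated shells, keep the more populated of its two
halves. At least $K=\lceil k/4\rceil$ of these halves have the same sign and
the same parity of $m$. Each contains at least
$\eta|X|/(2k^2)\ge\delta|X|/K^2$ points of $X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
\textbf{Step 1.} We show that sets $X_i$ as in Lemma~\ref{lem:clusters}
satisfy
\begin{equation}\label{eq:recursion}
 \Phi(X)\ge\frac{\log K}{4\pi}-3+\min_i\Phi(X_i).
\end{equation}
Let $(f_i,\mu_i)$ attain $\Phi(X_i)$, and put $\mu=\frac1K\sum_i\mu_i$. Let
$\varepsilon_1,\dots,\varepsilon_K$ be independent uniform signs. Define a
$1$-Lipschitz function $f$ by taking $f'=f_i'$ on $(r_i,2r_i)$,
$f'=\varepsilon_i$ on $(r_i/2,r_i)$, and $f'=0$ elsewhere. Write
$T=T_{f,\mu}$.

The space $L^2(\mu)$ is the orthogonal sum of the span of the unit vectors
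$\sqrt K\,\mathbf 1_{X_i}$ and the spaces of mean-zero functions on the
$X_i$. The norm $\|T\|_1$ is at least the sum of the trace norms of the
compressions of $T$ to these $K+1$ subspaces.

The compression of $T$ to $L^2(X_i,\mu)$ is unitarily equivalent to
$\frac1KT_{f_i,\mu_i}$. Passing to mean-zero functions subtracts two
operators of rank at most one and norm at most $1/K$. So this subspace
contributes at least $(\Phi(X_i)-2)/K$.

The compression to the first subspace has the matrix
\[
 B_{ij}=\frac1K\iint\Psi_f^0(x,y)\,d\mu_i(x)\,d\mu_j(y).
\]
Let $x\in X_i$ and $y\in X_j$. The expectation of
$\varepsilon_i\Psi_f^0(x,y)$ is zero if $j<i$, and equals
$r_i/(2(x-y))\ge1/4$ if $j>i$. The Hilbert matrix $(1/(j-i))_{i\ne j}$ has
norm at most $\pi$ \cite{HLP}. Hence
\[
 \pi\,\mathbb E\|B\|_1\ge\sum_{i\ne j}\frac{\mathbb E(\varepsilon_iB_{ij})}{j-i}
 \ge\frac1{4K}\sum_{i<j}\frac1{j-i}\ge\frac{\log K-1}4 .
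\]
For a suitable choice of signs, these contributions give
\eqref{eq:recursion}.

\textbf{Step 2.} Fix $K_0$ with $\log K_0\ge24\pi$, and take $\delta$ from
Lemma~\ref{lem:clusters}. Choose $c_0>0$ so that
\[
 \frac{\log K}{4\pi}-3\ge c_0\log\frac{K^2}\delta\qquad\text{for all }K\ge K_0 .
\]
We claim that $\Phi(X)\ge c_0\log(\delta|X|)$. This is trivial if
$|X|<1/\delta$. Otherwise \eqref{eq:recursion} and induction on $|X|$ give
\[
 \Phi(X)\ge c_0\log\frac{K^2}\delta+c_0\log\frac{\delta^2|X|}{K^2}
 =c_0\log(\delta|X|).
\]
Finally, $\Phi(X)\ge1$ when $|X|\ge2$, as we see by taking $f(x)=x$ and the
uniform measure on two points. The two bounds together prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:majorant}]
The set $\{f\in\Fo:f(0)=0\}$ is the unit ball of a Banach space, on which
each entry of $\dd$ is a continuous linear functional. The sets
$\{f:\|S_{\dd}\|_{q\to p}\le n\}$ are therefore closed. If they cover the
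space, Baire's theorem and the quasi-triangle inequality give
$\mathcal N_{p,q}(\omega,\lambda)<\infty$. The converse is obvious. Put
$a_j=\omega(|\lambda_j|)$.

(i) For $f\in\Fo$ we have $|\Psi(j,k)|\le\max\{a_j,a_k\}$. Thus
$\|g\|_\nu\le\|a\|_\nu$, and Theorem~\ref{thm:individual} gives the upper
estimate. For the lower one, take $f'(x)=\omega(|x|)$ and test on diagonal
matrices.

(ii) The upper estimate is Corollary~\ref{cor:upper}. For the lower one we
use diagonal symbols, as in \cite[\S4]{HS}. Let $J_k$ be the set of indices at
which a value of $\lambda$ occurs for the $k$th time. Take a finite sum
$A=\sum_kx_k\,u_k\otimes u_k$, where $x_k\ge0$ and $u_k\ge0$ is a unit vector
with finite support in $J_k$. Then $\|A\|_q=\|x\|_q$. Since $\omega$ is
continuous, a sum of narrow bumps gives $f\in\Fo$ with $f(\xi)=0$ and
$f'(\xi)=\omega(|\xi|)/2$ at the finitely many values $\xi$ involved. The
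values $\lambda_j$, $j\in J_k$, are distinct. Hence $S_\Psi(A)$ is diagonal,
and
\[
 \|S_\Psi(A)\|_p^p=2^{-p}\sum_kx_k^p\sum_{j\in J_k}\bigl(a_ju_k(j)^2\bigr)^p .
\]
The supremum of the inner sum over $u_k$ is $w_k^p$. Taking the supremum over
$x$ gives $\mathcal N_{p,q}(\omega,\lambda)\ge\|w\|_\nu/2$.

(iii) By trace duality and the symmetry of $\Psi$, we have
$\|S_\Psi\|_{\infty\to\infty}=\|S_\Psi\|_{1\to1}$. So let $q\le p=1$. The
upper estimate is again Corollary~\ref{cor:upper}. Let $F\subset\Lambda_1$ be
finite, and put $\tau=\min_{\xi\in F}\omega(|\xi|)$. The test in (i) gives
$\mathcal N_{1,q}(\omega,\lambda)\ge\tau$, so we may assume that $|F|\ge3$.

Choose $X\subset F$ with $|X|\ge|F|/2$, contained in $[0,\infty)$ or in
$(-\infty,0]$. Then $\omega(|x|)\ge\tau$ on the convex hull of $X$. Let
$(f,\mu)$ attain $\Phi(X)$. There is $\tilde f\in C^1(\R)$ such that
$\tilde f=f$ on $X$, $|\tilde f'|\le2$, and $\tilde f'$ vanishes on $X$ and
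outside its convex hull. Then $\tau\tilde f/2\in\Fo$. Testing on
$\sqrt\mu\otimes\sqrt\mu$ and using Proposition~\ref{prop:log}, we obtain
\[
 \mathcal N_{1,q}(\omega,\lambda)\ge\tfrac12\tau\Phi(X)\gtrsim\tau\log(1+|F|).\qedhere
\]
\end{proof}

\section{Sharpness of the assumptions in Theorems~\ref{thm:individual}
and~\ref{thm:majorant}}

In this section $0<p<1$. In both counterexamples we test on a rank-one matrix
whose columns correspond to zeros of $f$. Its image is a weighted Cauchy
matrix
\begin{equation}\label{eq:cauchy}
 T(x,y)=\frac{\alpha_x\beta_y}{x-y},
\end{equation}
where $x$ and $y$ run over two disjoint finite subsets of $\R$.

Call a pair $(K,\tau)$ \emph{admissible} for $T$ if there are rows
$x_1,\dots,x_K$ and sets of columns $Y_1,\dots,Y_K$ such that
$\sum_{y\in Y_i}|T(x_i,y)|^2\ge\tau^2$ for each $i$, and one of the following
holds:
\begin{enumerate}[label=\textup{(\alph*)}]
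\item $x_1<Y_1<x_2<Y_2<\dots<x_K<Y_K$;
\item $x_i=c+4^{-i}l$ and $Y_i\subset[c-2\cdot4^{-i}l,\,c-4^{-i}l]$ for some
$c\in\R$ and $l>0$.
\end{enumerate}

\begin{lemma}\label{lem:cauchy}
Let the pairs $(K_n,\tau_n)$ be admissible for a matrix $T$ of the form
\eqref{eq:cauchy}, with $K_{n+1}\ge2K_n$. Then
$\|T\|_p^p\gtrsim\sum_nK_n\tau_n^p$.
\end{lemma}

\begin{proof}
Let $(K,\tau)$ be admissible, and let $y_i\in Y_i$. By Cauchy's determinant
formula,
\[
 \bigl|\det(T(x_i,y_k))_{i,k}\bigr|=\prod_i|T(x_i,y_i)|\prod_{i<k}\rho_{ik},
 \qquad
 \rho_{ik}=\frac{|x_i-x_k|\,|y_i-y_k|}{|x_i-y_k|\,|x_k-y_i|}.
\]
In case (a), the numerator of $\rho_{ik}$ exceeds the denominator by
$(y_i-x_i)(y_k-x_k)$, so $\rho_{ik}\ge1$. In case (b),
\[
 \rho_{ik}\ge\Bigl(\frac{1-2\cdot4^{i-k}}{1+2\cdot4^{i-k}}\Bigr)^2 .
\]
In both cases $\prod_{i<k}\rho_{ik}\ge\delta^K$ with an absolute constant
$\delta>0$. Let $T_0$ consist of the rows $x_1,\dots,x_K$. The sets $Y_i$ are
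disjoint, so the Cauchy--Binet formula gives
\[
 \prod_{i\le K}s_i(T)^2\ge\det(T_0T_0^*)
 \ge\delta^{2K}\prod_i\sum_{y\in Y_i}|T(x_i,y)|^2\ge(\delta\tau)^{2K}.
\]
Thus the nonincreasing sequence $G_N=(s_1(T)\cdots s_N(T))^{1/N}$ satisfies
$G_{K_n}\ge\delta\tau_n$. The ranges $K_n/2<N\le K_n$ are disjoint. By
Carleman's inequality \cite{HLP},
\[
 \frac{\delta^p}2\sum_nK_n\tau_n^p\le\sum_NG_N^p\le e\|T\|_p^p .\qedhere
\]
\end{proof}

Fix $\phi\in C^1(\R)$, supported in $[-1/6,1/6]$, with $|\phi'|\le1$ and
$\phi(0)=1/12$.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}\textup{(ii)}]
For the first assertion, take $\lambda_j=j$ and $f\in C^1(\R)$ with $f(j)=0$
and $f'(j)=\gamma_j$. Then $\Psi=D_\gamma$, so $g=\gamma$ and
$\|S_\Psi\|_{1\to p}=\|\gamma\|_\sigma$.

For the second, let $\mathcal D_n$ be the family of the $2^n$ intervals of
length $3^{-n}$ in the construction of the middle-thirds Cantor set. Let $x_I$
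be the centre of $I$. Put $c_n=\gamma_{2^{n+1}-1}$ and
\[
 f(x)=\sum_{n\ge0}\sum_{I\in\mathcal D_n}c_n3^{-n}\phi\bigl(3^n(x-x_I)\bigr).
\]
Each summand is supported in the middle third of its interval, and $c_n\to0$.
Hence $f\in C^1(\R)$, and $f$ vanishes on the Cantor set. Let $\lambda$
enumerate, without repetition, the centres and the right endpoints of all the
intervals.

Delete the $2^n-1$ centres of the generations below $n$. At the remaining
points, $f$ and $f'$ are unchanged if those generations are dropped from the
sum. What is left of the sum has derivative bounded by $c_n$. Thus
$g_k\le c_n\le\gamma_k$ for $2^n\le k<2^{n+1}$.

Fix $L\ge1$ and numbers $\theta_0,\dots,\theta_{L-1}\ge0$ with
$\|\theta\|_2=1$. Let $u$ take the value $2^{-n/2}\theta_n$ at $x_I$ for
$I\in\mathcal D_n$, $n<L$. Let $v$ take the value $2^{-L/2}$ at the right
endpoints of the intervals in $\mathcal D_L$. Both vanish elsewhere. Then
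$\|u\otimes v\|_q=1$ for all $q$, and $T=S_\Psi(u\otimes v)$ has the form
\eqref{eq:cauchy}.

For $I\in\mathcal D_n$, $n<L$, let $Y_I$ consist of the $2^{L-n-1}$ points of
the support of $v$ in the right third of $I$. For $y\in Y_I$ we have
$0<y-x_I\le3^{-n}/2$, and so $|f(x_I)/(x_I-y)|\ge c_n/6$. Hence
\[
 \sum_{y\in Y_I}|T(x_I,y)|^2\ge\frac{(2^{-n}\theta_nc_n)^2}{72}.
\]
Therefore $(2^n,2^{-n}\theta_nc_n/9)$ is admissible, by (a).
Lemma~\ref{lem:cauchy} gives
$\|T\|_p\gtrsim\|(\theta_n2^{n/\sigma}c_n)_{n<L}\|_p$. Taking the supremum
over $\theta$ and $L$, we get
\[
 \|S_\Psi\|_{q\to p}\gtrsim\|(2^{n/\sigma}c_n)_n\|_t\gtrsim\|\gamma\|_{\sigma,t},
\]
because $c_0=\gamma_1$ and $c_n\ge\gamma_{2^{n+1}}$.
\end{proof}

To make the slopes of the bumps monotone along the line, we replace the
binary tree by trees whose branching numbers grow very rapidly.

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
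\textbf{Step 1: the trees.}
For $n\ge1$, put $D_n=16^n$ and $\epsilon_n=2^{-n}D_n^{-1/\sigma}$. We build a
finite tree of intervals $I$, each with a mass $m_I$. Its root is
$[4^{-n},2\cdot4^{-n}]$, with mass $1$ and depth $0$. The intervals of depth
$D_n$ are leaves. Any other interval $I$, with centre $c$ and length $4l$,
receives a positive integer $K_I$ and has the children
\[
 I_i=[c-2\cdot4^{-i}l,\,c-4^{-i}l],\qquad1\le i\le K_I,
\]
each of mass $m_I/K_I$. For such an inner interval $I$, put
\[
 x_{I,i}=c+4^{-i}l,\qquad
 W_I=\bigl[c+\tfrac124^{-K_I}l,\ c+\tfrac12l\bigr],\qquad
 a_I=\epsilon_n(m_I/K_I)^{1/\sigma}.
\]

We construct the trees for $n=1,2,\dots$ in turn. Within a tree we treat an
interval first, and then complete the subtrees of its children from right to
left. At each inner interval $I$ we choose $K_I$ so large that
$K_I\ge2K_{I'}$ and $a_I\le a_{I'}$, where $I'$ is the preceding inner
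interval, if there is one. By induction on the height, each subtree is
completed in finitely many steps. Since $W_I$ lies in $I$, to the right of all
its children, the intervals $W_I$ are disjoint and appear from right to left.
They accumulate only at $0$, and $a_I\to0$.

\textbf{Step 2: the data.}
Let $\omega=a_I$ on $W_I$. Let $\omega$ be affine between consecutive
intervals $W_I$ and constant to the right of the first one, and set
$\omega(0)=0$. This is a majorant. Let $f$ be the sum, over all inner $I$ and
all $i\le K_I$, of the functions
\[
 a_I4^{-i}l\,\phi\Bigl(\frac{x-x_{I,i}}{4^{-i}l}\Bigr),\qquad 4l=\text{length of }I .
\]
Their supports are disjoint and lie in the corresponding $W_I$, so
$f\in\Fo$. Let $\lambda$ enumerate the points $x_{I,i}$ and the centres of the
leaves. At the centre of a leaf with parent $I$, we have $f=0$ and
$\omega\le a_I$. The masses of the inner intervals of the $n$th tree add up
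to $D_n$. Hence
\[
 \sum_j\omega(\lambda_j)^\sigma\le2\sum_IK_Ia_I^\sigma
 =2\sum_n\epsilon_n^\sigma D_n=2\sum_n2^{-n\sigma}<\infty .
\]

\textbf{Step 3: the lower estimate.}
Work in the $n$th tree. Let $u$ take the value $(m_I/(D_nK_I))^{1/2}$ at
$x_{I,i}$, and let $v$ take the value $m_J^{1/2}$ at the centre of each leaf
$J$. These are unit vectors, and $T=S_\Psi(u\otimes v)$ has the form
\eqref{eq:cauchy}. For $y\in I_i$ we have $|x_{I,i}-y|\le3\cdot4^{-i}l$, and
so $|f(x_{I,i})/(x_{I,i}-y)|\ge a_I/36$. The leaves in $I_i$ have total mass
$m_I/K_I$. Therefore $(K_I,\tau_I)$ is admissible, by (b), where
\[
 \tau_I=\frac{a_Im_I}{36D_n^{1/2}K_I}
 =\frac{\epsilon_n}{36D_n^{1/2}}\Bigl(\frac{m_I}{K_I}\Bigr)^{1/p}.
\]
By Lemma~\ref{lem:cauchy},
\[
 \|S_\Psi\|_{q\to p}\ge\|T\|_p
 \gtrsim\epsilon_nD_n^{-1/2}\Bigl(\sum_{I\text{ inner}}m_I\Bigr)^{1/p}
 =2^{-n}D_n^{1/2}=2^n .
\]
Since $n$ is arbitrary, the multiplier is unbounded.
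\end{proof}

\section{Final remarks}

\begin{remark}\label{rem:open}
Let $p<1$ and $q\le1$. The sequence
$\gamma_n=n^{-1/\sigma}(\log(n+1))^{-1/t}$ belongs to $\ell^\sigma$, but
$\|\gamma\|_{\sigma,t}=\infty$. Theorem~\ref{thm:endpoint}(ii) gives an
unbounded multiplier $\Sp q\to\Sp p$ with $g\in\ell^\sigma$. Applied again to
this $g$, it gives a bounded multiplier with the same sequence $g$. So no
condition on $g$ alone can characterize boundedness in this range. We leave
open the description of individual functions at critical pairs. For $p=q$ it
includes the problem of describing the functions that are operator Lipschitz
in $\Sp p$; see \cite{McS} for $p<1$.
\end{remark}

Proposition~\ref{prop:log} also has a consequence in perturbation theory. Let
$\Omega_f(\delta)$ be the supremum of the operator norms $\|f(A)-f(B)\|$ over
self-adjoint $A,B$ with $\|A-B\|\le\delta$. For $1$-Lipschitz functions with
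$|f|\le1$, Aleksandrov and Peller proved that
$\Omega_f(\delta)\lesssim\delta\log(2/\delta)$ on $(0,1]$. They constructed
such a function with $\Omega_f(\delta)\gtrsim\delta\sqrt{\log(2/\delta)}$ and
left the exact order open \cite[\S1 and \S9]{AP}. Their upper estimate is
sharp.

\begin{corollary}
There is a real $1$-Lipschitz function $f$ on $\R$ such that $|f|\le1$ and
$\Omega_f(\delta)\gtrsim\delta\log(2/\delta)$ for all $0<\delta\le1$.
\end{corollary}

\begin{proof}
For $N\ge2$, let $f_N$ attain $\Phi(\{1/N,2/N,\dots,1\})$, with $f_N(0)=0$.
We pass from multipliers to perturbations by the usual commutator argument.
By Proposition~\ref{prop:log} and duality, there is an $N\times N$ contraction
$Z$ with $\|S_{\Psi^0_{f_N}}(Z)\|\gtrsim\log N$. At the cost of a factor $4$,
we may take $Z$ self-adjoint with zero diagonal.

Let $H=\operatorname{diag}(j/N)$. Let $R$ be the self-adjoint matrix with zero
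diagonal and $R_{jk}=\mathrm iZ_{jk}/(j-k)$. The Schur multiplier with symbol
$1/(j-k)$ has norm $\pi/2$ \cite[\S2]{AP}, so $\|R\|\le\pi/2$. Moreover,
\[
 [H,R]=\mathrm iZ/N,\qquad[f_N(H),R]=\mathrm iS_{\Psi^0_{f_N}}(Z)/N .
\]
For $U=e^{\mathrm iR/4}$, we have $\|H-UHU^*\|\le1/(4N)$. Expanding the
exponential gives
\[
 \|f_N(H)-f_N(UHU^*)\|=\|[f_N(H),U]\|
 \ge\frac{2-e^{\pi/8}}4\,\|[f_N(H),R]\|\gtrsim\frac{\log N}N .
\]
Now put $f(x)=f_N(x-2N)$ on $[2N,2N+1]$. Let $f$ be affine between these
intervals and zero on $(-\infty,4]$. Then $f$ is $1$-Lipschitz, $|f|\le1$, and
$\Omega_f(1/N)\gtrsim N^{-1}\log N$. It remains to take
$N=\lceil2/\delta\rceil$.
\end{proof}

\end{document}
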